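# An optimal first-order squeeze for quantifiers on a finite universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah placed the quantifier over the copies of an $n$-place relation on a finite set between two standard quantifiers, of sizes $\lambda$ and $\lambda^n$. His upper bound uses second-order formulas. We prove a squeeze in which both bounds are first-order interpretations. The larger size drops to $\lambda^n/\log\lambda$, and only one linear order has to be lengthened by more than the power $1+\varepsilon$. Both estimates are optimal.

## Annotated Content

**§0 Introduction**

[We recall the earlier results, state the theorems and fix conventions.]

**§1 On the quantifiers over chains**

[We list what can be defined from disjoint unions of linear orders, and show that these are equivalence relation quantifiers up to bi-interpretability.]

**§2 The linear order analysis**

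[Many disjoint arrays yield a long definable order. This determines a scale $k$ for the relation.]

**§3 The analysis of the remainder**

[Outside a definably ordered set, the relation reduces to definable relations and functions with degrees and ranges polynomial in $k$.]

**§4 Distributing the remainder among chains**

[The degree sequence supplies the chains and the functions supply the equivalence relation. This proves the squeeze.]

**§5 Counting**

[Neither of the two enlargements can be reduced.]

## §0 Introduction

Let $R$ be an $n$-place relation on a set $\mathcal U$, and let $Q_R$ be the second-order quantifier ranging over its isomorphic copies on $\mathcal U$. Such quantifiers are compared by *interpretability* $\le_{\rm int}$, which uses first-order formulas, and by the weaker *expressibility* $\le_{\rm exp}$, whose formulas may use the second-order quantifiers themselves (see 0.5).

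On infinite universes there are four first-order definable quantifiers up to bi-interpretability [Sh28]. On a countable universe every quantifier is bi-interpretable with one over a family of equivalence relations [Sh171].

The finite case is treated in [Sh639]. Let $\lambda_1(R)$ be the maximum, over $A\subseteq\mathcal U$, of the number of quantifier-free types over $A$ realized by points outside $A$. Put $\lambda=\max\{2,\lambda_1(R)\}$, and let $Q^{1-1}_\mu$ range over partial injections of size at most $\mu$. The main theorem of [Sh639] gives an equivalence relation $E$ such that, when $\lambda^n\le|\mathcal U|$,

$$\{Q_E,Q^{1-1}_\lambda\}\le_{\rm int}Q_R\le_{\rm exp}\{Q_E,Q^{1-1}_{\lambda^n}\}.\tag{$*$}$$

Doron and Shelah [DS] took up the question of having interpretability on the right. They proved a dichotomy: along a family of universes, either $Q_R$ is interpretable by sets and injections, or it interprets arbitrarily long initial segments of arithmetic. Their theorem gives no upper bound in the second case.

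One cannot simply write $\le_{\rm int}$ in $(*)$, since boundedly many injections do not define a long linear order. Nor can one replace injections by linear orders on both sides, since $R$ may itself be an injection. We therefore replace the number $\lambda$ by a sequence with sum of order $\lambda$.

**0.1 Definition.** For a finite sequence $\bar m=\langle m_0,m_1,\dots\rangle$ of integers $\ge2$, the quantifier $Q^{\rm ord}_{\bar m}$ ranges over the reflexive partial orders, on subsets of $\mathcal U$, that consist of mutually incomparable chains of lengths at most $m_0,m_1,\dots$ respectively. For a single chain we write $Q^{\rm ord}_m$.

Chains of length two give just the injections. In general, if $\sum m_j\le|\mathcal U|$, then $Q^{\rm ord}_{\bar m}$ is bi-interpretable with the quantifier of an equivalence relation (1.3).

**0.2 Theorem.** *Let $n\ge2$ and $0<\varepsilon\le\frac12$. For every $n$-place relation $R$ on a finite set $\mathcal U$ there are an equivalence relation $E$ on $\mathcal U$ and integers $m_0\ge m_1\ge\dots\ge2$, with $\sum m_j=\Theta(\lambda)$, such that for*

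$$m_0^*=\Big\lceil \frac{m_0^{\,n}}{\log m_0}\Big\rceil,\qquad m_j^*=\lceil m_j^{1+\varepsilon}\rceil\quad(j\ge1)$$

*the following hold uniformly:*

- *$(\alpha)$ $\{Q_E,Q^{\rm ord}_{\bar m}\}\le_{\rm int}Q_R$;*
- *$(\beta)$ if $\sum m_j^*=O(|\mathcal U|)$, then $Q_R\le_{\rm int}\{Q_E,Q^{\rm ord}_{\bar m^*}\}$;*
- *$(\gamma)$ $\sum m_j^*=O(\lambda^n/\log\lambda)$.*

In particular both the bound and the hypothesis in $(*)$ improve.

**0.3 Conclusion.** *If $\mu=\lceil\lambda^n/\log\lambda\rceil\le|\mathcal U|$, then*
$$\{Q_E,Q^{1-1}_\lambda\}\le_{\rm int}Q_R\le_{\rm exp}\{Q_E,Q^{1-1}_\mu\}.$$

**0.4 Theorem.** *The following hold even if $(\beta)$ is weakened to expressibility.*

*1) Neither $m_0^*$ in 0.2 nor $\mu$ in 0.3 can be replaced by a function of smaller order. The hypothesis of $(\beta)$ cannot be omitted.*

*2) The function $m^{1+\varepsilon}$ in 0.2 cannot be replaced by any function $m^{1+o(1)}$, whatever function of $m_0$ is used for $m_0^*$.*

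Several ideas in the proof have earlier sources. Classes that no formula cuts into two large pieces appear in [DS, §3]. Our arrays are a variant of those of Laskowski and Terry [LT], and §3 is a quantitative relative of the theory of mutual algebraicity in [LT] and [BL]. Orders are coded on a two-dimensional arrangement of points in [SS]. We also use standard devices: table lookup in 1.4, the Erdős–Rado sunflower argument in 3.5, random priorities in 4.2, and counting, as in [DS, §2], in §5. The main task is to keep the whole decomposition definable from $R$, so that each resource in the upper bound has a counterpart in the lower bound.

$$*\qquad*\qquad*$$

**0.5 Convention.** 1) In §§1–4, "bounded", $O$ and $\Theta$ refer to constants depending only on $n$, $\varepsilon$ and any implied constants in the hypotheses. Logarithms are to base 2, and $[d]=\{1,\dots,d\}$.

2) $Q\le_{\rm int}\{Q_1,Q_2,\dots\}$ means that each relation in the range of $Q$ is defined on $\mathcal U$, from relations in the ranges of the $Q_i$, by a first-order formula of bounded length. This is the meaning of "uniformly". Individual parameters are allowed, as in [Sh639, §2], so the boundedly many possible formulas can be combined into one. For $\le_{\rm exp}$ the formula may also use the quantifiers $Q_i$.

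3) To *name* an auxiliary set of size $O(|\mathcal U|)$ is to cut it into boundedly many pieces and embed each piece in $\mathcal U$. A function between named sets then becomes a bounded list of partial functions on $\mathcal U$.

We start from the following reduction [Sh639, 3.3, 3.5 and the remark after 3.5].

**0.6 Fact.** *There are an equivalence relation $E_0$ on $\mathcal U$, a set $V\subseteq\mathcal U$ of size $O(\lambda)$ and a relation $R_1\subseteq V^n$ such that, uniformly,*
$$Q_R\equiv_{\rm int}\{Q_{E_0},Q^{1-1}_\lambda,Q_{R_1}\}.$$

Enlarging $V$, we assume $|V|=\Theta(\lambda)$.

## §1 On the quantifiers over chains

**1.1 Claim.** *From $Q^{\rm ord}_{\bar m}$ one can define:*

*1) every set and every partial injection of size $O(\sum m_j)$;*

*2) every partial function $f$ whose fibres can be distributed into groups so that the $j$-th group has $O(m_j)$ points.*

*Proof.* We may cut the object into boundedly many pieces and define each separately.

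1) A set of at most $\sum m_j$ points is the domain of a union of chains. An injection is the union of the identity on a set and boundedly many injections that have size at most $\sum\lfloor m_j/2\rfloor$ and domain disjoint from range. For each of these, place every point of the domain immediately below its image.

2) We may assume that the $j$-th group has at most $m_j$ points. Order it so that the fibres are intervals, and let $Y$ be the set of first points of fibres. Then $f{\restriction}Y$ is injective, and $f(x)=f(y)$ for the greatest $y\le x$ in $Y$. $\square$

**1.2 Claim.** *Let $h\ge2$ be bounded. Let the equivalence relation $D$ consist of $d_j^{h-1}$ classes of size $d_j$ for each $j$. Then a union of chains of lengths $d_j^h$ is definable from copies of $D$ on ${\rm Dom}(D)$ and subsets of ${\rm Dom}(D)$.*

*Proof.* Identify the domain with the disjoint union of the cubes $[d_j]^h$. The relation "in the same cube and equal outside coordinate $i$" is a copy of $D$. Composing such relations gives the relations $x\sim_i y$, meaning "in the same cube and $x_i=y_i$".

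Fix $l\ne i$. Points $x,y$ lie in one cube and satisfy $x_i<y_i$ iff there are $u,v$ with
$$u_i<u_l,\qquad v_i=v_l,\qquad x\sim_i u\sim_l v\sim_i y.$$
The first two conditions are unary. So the lexicographic orders of the cubes are definable simultaneously. $\square$

**1.3 Remark.** Suppose $M=\sum m_j\le|\mathcal U|$. For each $j$ give $D$ exactly $\lfloor\sqrt{m_j}\rfloor$ classes of size $\lfloor\sqrt{m_j}\rfloor$, or one class of size two if $m_j<4$. Then $Q_D\equiv_{\rm int}Q^{\rm ord}_{\bar m}$.

Indeed, $D$ is definable by 1.1(2). Conversely, assume $M$ is large. The points having the same class in two suitable copies of $D$ form a set of size $\Theta(M)$ and at most $|\mathcal U|/2$. Boolean combinations of its copies give all sets of size $O(M)$. Now 1.2 gives chains of lengths at least $\max\{2,m_j/4\}$, and the injections from 1.1 let us join four such chains end to end.

**1.4 Claim.** *Let $m\ge2$ and $\mu=\lceil m^n/\log m\rceil=O(|\mathcal U|)$. Every $n$-place relation $S$ on a set $Z$ of at most $m$ points is definable from $Q^{\rm ord}_\mu$.*

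*Proof.* We may assume $m\ge4$. Put $l=\lfloor\frac12\log m\rfloor$. Cut $Z$ into at most $\lceil m/l\rceil$ blocks of at most $l$ points, so that a point is determined by its block and its position in $[l]$. For $\bar a\in Z^{n-1}$ and a block $B$, let $w(\bar a,B)\subseteq[l]$ be the set of positions of those $z\in B$ that satisfy $S(\bar a,z)$.

Name the blocks, the positions, the subsets of $[l]$, the pairs $(\bar a,B)$, and the pairs $(i,w)$ with $i\in w\subseteq[l]$. Each of these sets has size $O(\mu)$. By 1.1(2), the block and position functions, the function $w$, and all coordinate functions are definable. Finally, $S(\bar a,z)$ says that $(\text{position of }z,\ w(\bar a,\text{block of }z))$ is one of the named pairs. $\square$

## §2 The linear order analysis

We work in the structure $(V,R_1)$ of 0.6.

**2.1 Definition.** 1) Unless other parameters are specified, *definable* means defined by a first-order formula of bounded length in an expansion of $(V,R_1)$ by partial injections. In particular all subsets of $V$ are definable.

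2) A set $Z\subseteq V$ is *orderable* if some linear order on it is definable.

3) A *definable family* has the form $\mathcal F=\{\varphi(V^r;\bar u):\bar u\in V^l\}$, with $\varphi$ as in 1) and $1\le r\le n$. A set $F$ *separates* two sets if it contains one and is disjoint from the other.

4) A *matching* is a set of $r$-tuples, no two of which have a common entry. Every matching is definable, by the injections from first entries to the other entries.

5) A *$k$-array* for $\mathcal F$ is a matching divided into $2k$ blocks of $2k^2$ tuples each, such that any two blocks are separated by a member of $\mathcal F$.

**2.2 Claim.** *Let $Z$ be orderable and $Y\subseteq V$.*

*1) If $|Y|=O(|Z|+1)$, then every linear order on $Y$ and every function $Y\to V$ is definable. Also, every relation of bounded arity with $O(|Z|+1)$ tuples is definable.*

*2) If a definable function $f:Y\to Z^l$ has fibres of size at most $|Y|^{1-\delta}$, where $\delta>0$ and $1/\delta$ is bounded, then $Y$ is orderable.*

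*Proof.* 1) For orders, move the order of $Z$ by injections and concatenate. For functions, argue as in 1.1(2). For relations, index the tuples by points of $Z$ in boundedly many batches, and use the coordinate functions.

2) For distinct $y,y'$ and a random permutation $\pi$ of $Y$, the probability that $f(\pi y)=f(\pi y')$ is at most $|Y|^{-\delta}$. So for $t=\lceil2/\delta\rceil$ there are permutations $\pi_1,\dots,\pi_t$ making $y\mapsto(f(\pi_1y),\dots,f(\pi_ty))$ injective. Pull back the lexicographic order of $Z^{lt}$. $\square$

**2.3 Lemma.** *Let $\mathcal F$ be a definable family, let $b\ge5$ be bounded, and let $k\ge2$. If no set of at most $k^b$ points meets every $k$-array for $\mathcal F$, then some set of $k^b$ points is orderable.*

*Proof.* The hypothesis gives $|V|>k^b$. Sets of bounded size are orderable, so we may assume that $k$ is large.

A maximal collection of pairwise disjoint arrays covers more than $k^b$ points. The union of a suitable subcollection is therefore a matching $X$ with $k^b/r\le|X|\le2k^b$. Identify its tuples with their first entries.

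Starting with $X$, cut a part by a member of $\mathcal F$ whenever both resulting pieces have at least $k$ elements. This produces a binary tree. Its $t\le2k^{b-1}$ leaves partition $X$, have size at least $k$, and cannot be cut further.

*Step 1: any $k$ leaves miss at least a quarter of $X$.*

Consider one of the arrays making up $X$. A leaf cannot contain $k$ tuples from each of two of its blocks, since it could then be cut. So at least $k$ of the $2k$ blocks have fewer than $k$ tuples in each of the given leaves. At least half of each such block is missed, as required.

It follows that $t>k$. Let $X'$ be the union of all leaves except the $k$ largest. Then $|X'|\ge|X|/4$, and each leaf in $X'$ has size at most $|X|/k\le4|X'|/k$.

*Step 2: some set of at least $k^\delta$ points is orderable, where $\delta=1/(l+3)$.*

Put $s=\lceil k^\delta\rceil$ and choose $s$ leaves. They are pairwise separated by $s-1$ members of $\mathcal F$, whose parameters lie in a set $B$ of at most $ls$ points.

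Order $B$ arbitrarily. Each lexicographic initial segment $I$ of $B^l$ is definable using boundedly many subsets of $B$. Hence so is the equivalence relation $\equiv_I$ on $X$ of agreeing on all $\varphi(-;\bar u)$ with $\bar u\in I$.

Call a class *big* if it has at least $s$ elements. Suppose that every $\equiv_I$ has fewer than $s$ big classes. Each time $I$ grows by one tuple, fewer than $2s^2$ elements cease to be in big classes. So for $I=B^l$, fewer than $2s^2(ls)^l<k$ elements are outside the big classes. Each chosen leaf then meets a big class, and different chosen leaves meet different classes. This is a contradiction.

Thus some $\equiv_I$ has $s$ big classes. Restrict it to $s$ points from each, and apply 1.2 with $h=2$.

*Step 3: if $T$ is orderable and $|T|=p\le t$, then any $p$ leaves are the fibres of a definable function onto $T$.*

Draw the tree with the piece inside the cutting set on the left. Number the given leaves from left to right, and identify $T$ with $[p]$. For $i<p$, let $F_i$ be the set used at the node where leaves $i$ and $i+1$ part. The given leaves below that node form an interval $[\alpha_i,\beta_i]$.

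A point $x$ in the union of the given leaves belongs to leaf $j$ iff
$$\forall i<p\ \big(\alpha_i\le j\le\beta_i\ \to\ (x\in F_i\leftrightarrow j\le i)\big).$$
Indeed, the condition holds for the leaf of $x$. For any other $j$ it fails at the node where the two leaves part. By 2.2(1), the endpoints $\alpha_i,\beta_i$ and the parameters of $F_i$ are definable functions of $i$.

*Step 4: conclusion.*

Suppose a set of $p$ points is orderable, where $k^\delta\le p\le t$. Take $k$ points from each of $p$ leaves. Since $k\le(pk)^{1/(1+\delta)}$, Step 3 and 2.2(2) show that these $pk$ points are orderable. Starting from Step 2 and repeating this at most $b$ times, we obtain an orderable set of size $t$.

Now apply Step 3 to the leaves in $X'$. Their sizes are at most $4|X'|/k\le|X'|^{1-1/(2b)}$, so $X'$ is orderable by 2.2(2). As $|X'|\ge k^b/(4r)$, 2.2(1) finishes the proof. $\square$

**2.4 Definition.** Let $q$ and $c\ge3$ be integer constants, chosen as explained in 2.5, and put $b=2c$.

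1) A relation or family is *simple* if it is definable by a formula of length at most $q$.

2) Let $k\ge2$ be least such that, for every simple family, some set of at most $k^b$ points meets all its $k$-arrays. The condition holds once $k^b\ge|V|$.

3) A number is *tiny* if it is at most $k^c$, and a set is tiny if its size is. A relation is *thin* if each point occurs in a tiny number of its tuples.

If $k>2$, then 2.3 applies to $k-1$. So in every case there is an orderable $Z$ with $k^b=O(|Z|+1)$. Consequently $k^b=O(|V|)$, **every set of at most $k^b$ points is orderable, and every tiny relation is definable**. Bounded unions of orderable sets are orderable by 2.2(1).

**2.5 Remark.** Below, "simple" and "tiny" are used as one uses $O(\cdot)$: each claim builds new formulas and exponents from those it is given. The claims are applied a number of times depending only on $n$.

Neither the formulas called simple nor the exponents depend on $q$, $b$ or $k$. In particular, an orderable set enters a simple formula only as a unary predicate, never through the definition of its order. We may therefore first choose $q$ and $c$ above all the lengths and exponents that occur, and then put $b=2c$. The other definitions, including those of the orders, may have lengths depending on $q$ and $b$.

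## §3 The analysis of the remainder

This section proves the following decomposition.

**3.1 Theorem.** *There is an orderable set $Z$ such that $R_1$ is defined on $V$, by a first-order formula of bounded length, from:*

- *(a) $R_1\cap Z^n$ and subsets of $V$;*
- *(b) thin definable binary relations;*
- *(c) definable functions $\rho:X\to Z^r$, where $r\le n$, the set $X\subseteq V^r$ is thin, and $\rho$ takes fewer than $2k$ values.*

*The number of these objects is bounded in terms of $n$.*

A tuple is *inside* $Z$ if all its entries are in $Z$, and it *avoids* $Z$ if none is. A *transversal* of a set of tuples is a set of points meeting each of them.

**3.2 Claim.** *For a simple family $\mathcal F$ there is an orderable $Z$ with the following property. If $F\in\mathcal F$ has no tuple inside $Z$, then its tuples avoiding $Z$ have a transversal of size at most $\tau:=2nk^2$. Every superset of $Z$ has this property too.*

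*Proof.* Start with a set $Z$ of at most $k^b$ points meeting all arrays. Suppose some $F$ has no tuple inside $Z$, but contains a matching of $2k^2$ tuples avoiding $Z$. Add the points of this matching to $Z$, and repeat.

Each chosen $F$ separates its matching from the earlier ones. So the process stops before $2k$ steps, as otherwise we get an array avoiding the original set. When it stops, the points of a maximal matching give the required transversal. The last sentence is immediate. $\square$

**3.3 Claim.** *Let $\mathcal F$ be a simple family on $V^r$. Let $X\subseteq V^r$ be thin, with each tuple of $X$ meeting at most $\kappa$ tuples of $X$, where $\kappa\ge1$ is tiny. Put $L=4k^3\kappa$.*

*For some orderable $Z$, the tuples of $X$ avoiding $Z$ can be divided into fewer than $2k$ parts, pairwise separated by members of $\mathcal F$, so that no member of $\mathcal F$ cuts a part into two pieces of size at least $L$.*

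*Proof.* Let $Z$ be a set of at most $k^b$ points meeting all arrays. Cut parts for as long as both pieces have at least $L$ tuples. If we reached $2k$ parts, we could greedily choose $2k^2$ tuples from each, all pairwise disjoint. They would form an array avoiding $Z$. $\square$

**3.4 Claim.** *Let $Z$ be orderable and $S\subseteq V\times Z^l$ definable. If $\{x:S(x,\bar z)\}$ is tiny for every $\bar z$, then $Y=\{x:\exists\bar z\,S(x,\bar z)\}$ is orderable.*

*Proof.* We may assume $|Y|>k^b$. Send $x\in Y$ to the lexicographically first $\bar z$ with $S(x,\bar z)$. The fibres have size at most $k^c\le|Y|^{1/2}$, so 2.2(2) applies. $\square$

**3.5 Claim.** *Let $Z$ be orderable, $r\le n$, and $S\subseteq V\times V^r\times Z^l$ simple. Suppose that $\{x:S(x,\bar y,\bar z)\}$ is always tiny. Then there are an orderable $Z'$ and a thin simple binary relation $H$ such that*
$$S(x,\bar y,\bar z)\ \text{ and }\ x,y_1,\dots,y_r\notin Z'\quad\Longrightarrow\quad H(x,y_i)\text{ for some }i.$$

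*Proof.* We use induction on $r$. For $r=0$, take as $Z'$ the set $Y$ of 3.4.

Let $r>0$. For $I\subsetneq[r]$, let $F_I(x,\bar y_I)$ be the set of ways to fill in the remaining coordinates of $\bar y$ so that $\exists\bar z\,S(x,\bar y,\bar z)$. Choose an orderable $Z_1\supseteq Z$ satisfying 3.2 for all these families.

For each $I$, restrict the coordinates of $\bar y$ outside $I$ to $Z_1$, regard them as part of $\bar z$, and apply the induction hypothesis. This gives $Z^I$ and $H^I$. They take care of every $(x,\bar y)$ for which $F_I(x,\bar y_I)$ has a tuple inside $Z_1$.

Let $T_x$ consist of the tuples $\bar y$ avoiding $Z_1$ such that $\exists\bar z\,S(x,\bar y,\bar z)$, but no $F_I(x,\bar y_I)$ has a tuple inside $Z_1$. Suppose the coordinates $\bar y_I$ of a member of $T_x$ are given, where $I\ne[r]$. By 3.2, some further coordinate lies in a set of at most $\tau$ points determined by $I,x,\bar y_I$. Revealing coordinates one at a time gives $|T_x|\le(r\tau)^r$.

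Let $H_0(x,y)$ say that $y$ occurs in a member of $T_x$. This relation is simple, and each $H_0(x,-)$ is tiny. Apply 3.2 to the family of sets $H_0(-,y)$, obtaining $Z_2$. By 3.4, the set
$$Y=\{y:\exists x\in Z_2\ H_0(x,y)\}$$
is orderable. For $y\notin Y$, the set $H_0(-,y)$ misses $Z_2$, so it has at most $\tau$ points.

Take $Z'=Z_1\cup Y\cup\bigcup_I Z^I$ and $H=\{(x,y)\in H_0:y\notin Y\}\cup\bigcup_I H^I$. $\square$

**3.6 Lemma.** *Divide the variables of $R_1$ as $R_1(\bar x,\bar y,\bar z)$, with $\bar x$ nonempty. Let $X$ be a thin simple set of $\bar x$-tuples, and let $Z$ be orderable.*

*There are an orderable $Z'\supseteq Z$, a thin simple binary relation $H$, and a simple function $\rho$ from the tuples of $X$ avoiding $Z'$ to tuples inside $Z'$, with fewer than $2k$ values, such that*
$$R_1(\bar x,\bar y,\bar z)\iff R_1(\rho(\bar x),\bar y,\bar z)$$
*whenever $\bar x\in X$ and $\bar y$ avoid $Z'$, the tuple $\bar z$ is inside $Z$, and no pair $(x_i,y_j)$ is in $H$.*

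*Proof.* Apply 3.3 to $X$ and the family $\mathcal F$ of all sets $R_1(-,\bar y,\bar z)$. We get a set $Z_1$, parts $P$, and the number $L$.

Choose an orderable $Z_2\supseteq Z\cup Z_1$ containing the parameters of one separating set for each pair of parts. If $\bar y$ is nonempty, require also that $Z_2$ satisfy 3.2 for the simple family
$$D(\bar x,\bar x')=\{\bar y:\ R_1(\bar x,\bar y,\bar z)\not\leftrightarrow R_1(\bar x',\bar y,\bar z)\text{ for some }\bar z\text{ inside }Z\}.$$

Call $\bar x\in P$ *deviant* for $F\in\mathcal F$ if its side of the cut, $P\cap F$ or $P\setminus F$, has fewer than $L$ members. Each part has fewer than $2L$ deviant tuples for $F$, and its non-deviant tuples all lie on one side.

*Step 1: removing the tuples that are deviant over $Z_2$.*

Let $X_0$ consist of the parts of size less than $L^2$, together with all tuples deviant for some $F$ with parameters in $Z_2$. We show that the points of $X_0$ form an orderable set.

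The small parts contribute a tiny set. In each other part choose $L$ disjoint subsets of size $L$. A member of that part is deviant for $F$ iff one of these subsets lies entirely on the other side. The system of chosen subsets is described by a tiny relation. So is the table of separating sets, which determines the part of each tuple. Hence deviance in these parts is definable (we do not need it to be simple), and 3.4 applies.

Put $P'=P\setminus X_0$. Two remaining tuples belong to the same $P'$ iff they agree on all $F$ with parameters in $Z_2$. Call $P'$ *large* if $|P'|>2L(\tau+1)$. Since $L\ge2k\kappa$, we can choose pairwise disjoint representatives $\bar w_P\in P'$ for the large $P'$.

*Step 2: the representatives are rarely deviant.*

Assume that $\bar y$ is nonempty. Let $Y_P$ be the set of $\bar y$ avoiding $Z_2$ such that $\bar w_P$ is deviant for $R_1(-,\bar y,\bar z)$ for some $\bar z$ inside $Z$.

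Suppose $Y_P$ contains $\tau+1$ pairwise disjoint tuples, and fix a witnessing member of $\mathcal F$ for each. Since $P'$ is large, some $\bar x\in P'$ is deviant for none of these members. Then $D(\bar x,\bar w_P)$ contains all $\tau+1$ tuples. But it has no tuple inside $Z_2$, because $\bar x,\bar w_P\in P'$. This contradicts 3.2. So $Y_P$ has a transversal of size at most $n\tau$.

*Step 3: defining $\rho$ and $H$.*

Form $Z_3$ by adding to $Z_2$ these transversals and the points of $X_0$, of the non-large $P'$, and of the representatives. It is orderable. Each $\bar x\in X$ avoiding $Z_3$ belongs to a large $P'$; put $\rho(\bar x)=\bar w_P$. This function is simple, since the representatives form a matching and $\rho(\bar x)$ is the unique one agreeing with $\bar x$ over $Z_2$.

If $\bar y$ is empty, take $Z'=Z_3$ and $H=\emptyset$. Otherwise let $S(x,\bar y,\bar z)$ say that $\bar y$ avoids $Z_3$, that $\bar z$ is inside $Z$, and that $x$ is the first entry of some $\bar x\in{\rm Dom}(\rho)$ with
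$$R_1(\bar x,\bar y,\bar z)\not\leftrightarrow R_1(\rho(\bar x),\bar y,\bar z).$$
For such $\bar y,\bar z$ no representative is deviant, so $\bar x$ is deviant. Hence $\{x:S(x,\bar y,\bar z)\}$ is tiny. Apply 3.5, add $Z_3$ to the resulting set, and restrict $\rho$. $\square$

*Proof of 3.1.* We construct increasing orderable sets $Z_t$ and increasing thin simple reflexive graphs $G_t$, for $t\le n^2$. Start with $Z_0=\emptyset$ and with equality as $G_0$.

Given $Z_t$ and $G_t$, consider all disjoint $I,J\subseteq[n]$ with $I\ne\emptyset$. Apply 3.6 with $\bar x$ in the positions $I$, with $\bar y$ in the positions $J$, and with $Z=Z_t$. As $X$ take the $I$-tuples whose entries induce a connected subgraph of $G_t$; this set is thin. Call the resulting function $\rho_{t,I,J}$. Let $Z_{t+1}$ be the union of the resulting sets. Obtain $G_{t+1}$ by adding to $G_t$ the resulting relations $H$ and their converses.

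Given a tuple in $V^n$, modify it in stages $t=0,\dots,n^2-1$. At stage $t$, let $O$ be the set of positions whose current entry is outside $Z_t$. Suppose that $O\ne\emptyset$, that none of these entries is in $Z_{t+1}$, and that $G_t$ and $G_{t+1}$ agree on them. Then let $I$ be the $G_t$-component, within $O$, of the least position of $O$. Replace the subtuple at $I$ by its image under $\rho_{t,I,O\setminus I}$. In all other cases do nothing. By 3.6, the truth value of $R_1$ never changes.

While $O\ne\emptyset$, each stage decreases the sum of $|O|$ and the number of pairs in $O$ with non-adjacent entries. This sum starts at no more than $n+\binom n2\le n^2$. So the final tuple is inside $Z=Z_{n^2}$.

The procedure is described by a first-order formula of bounded length in the $Z_t$, $G_t$ and $\rho_{t,I,J}$. Evaluating $R_1\cap Z^n$ at the final tuple defines $R_1$. $\square$

## §4 Distributing the remainder among chains

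Let $\mathcal X$ be the list of the relations in 3.1(b) and the domains in 3.1(c). Join two points of $V$ if they are equal or occur together in a tuple of some $X\in\mathcal X$. This graph is definable. Let $N(v)$ be the neighbourhood of $v$, including $v$, and put $\Delta(v)=|N(v)|$.

The numbers $\Delta(v)$ are tiny, and $v$ occurs in at most $n\Delta(v)^{n-1}$ tuples of each $X\in\mathcal X$.

**4.1 Lemma.** *There are integers $m_0\ge m_1\ge\dots\ge2$ and a partition of $V$ into possibly empty sets $V_j$ such that*
$$m_0\ge\max\{|Z|,k^b\},\qquad \sum m_j=\Theta(\lambda),\qquad Q^{\rm ord}_{\bar m}\le_{\rm int}Q_R,\qquad \sum_{v\in V_j}\Delta(v)^n\le m_j^*.$$

*Proof.* Run through $V$ in order of non-increasing $\Delta$. Select a point if its neighbourhood misses the neighbourhoods of all previously selected points. The sets $N(s)$, for $s$ selected, are the classes of a definable equivalence relation. For every $u$ there is a selected $s$ with $\Delta(s)\ge\Delta(u)$ and $N(s)\cap N(u)\ne\emptyset$.

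Call $u$ a *root* if $\Delta(z)\le\Delta(u)^2$ for all $z\in N(u)$. Assign each root $u$ to an $s$ as above. Then $u\in N(z)$ for some $z\in N(s)$ with $\Delta(z)\le\Delta(s)^2$. So at most $\Delta(s)^3$ roots are assigned to $s$.

Give every other point $v$ a parent $z\in N(v)$ with $\Delta(z)>\Delta(v)^2$. In the resulting forest, the subtree at $z$ has at most $\Delta(z)^2$ points. This follows by induction: there are at most $\Delta(z)-1$ children, each with a subtree of size less than $\Delta(z)$.

Assign each point to the same $s$ as its root. At most $\Delta(s)^5$ points are assigned to $s$, and all have $\Delta(v)\le\Delta(s)$. So their total *weight* $\sum\Delta(v)^n$ is at most $\Delta(s)^{n+5}$.

Put $h=\lceil(2n+10)/\varepsilon\rceil$. For $d=2,4,8,\dots$, consider the selected points with $d\le\Delta(s)<2d$. Each carries weight at most $d^{2n+10}$.

- If there are at least $d^{h-1}$ of them, divide them into groups of between $d^{h-1}$ and $2d^{h-1}$ points. For each group introduce a length $m_j=d^h$, and let $V_j$ consist of the points assigned to the group. Its weight is at most $d^{h+2n+10}\le m_j^{1+\varepsilon}$.
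- If there are fewer, put the points assigned to them in $V_0$.

The total weight of $V_0$ is tiny, and so are the lengths just introduced. Put $m_0=\max\{|Z|,k^b\}$. Finally, add $|V|$ lengths equal to two, and give each point with $\Delta(v)=1$ one of these to itself.

For each group, choose $d^{h-1}$ of its neighbourhoods $N(s)$ and $d$ points in each. By 1.2, chains of all the lengths $d^h$ are definable simultaneously, and these lengths sum to at most $|V|$. A chain of length at most $m_0$ is a concatenation of boundedly many chains on sets of orderable size. The chains of length two come from an injection. Moving these orders by injections gives $Q^{\rm ord}_{\bar m}\le_{\rm int}Q_R$. Since $m_0=O(|V|)$, we have $\sum m_j=\Theta(\lambda)$. $\square$

The domain of a function $\rho$ may have far more tuples than $V$ has points. We next represent its values on a matching.

**4.2 Claim.** *Let $\rho:X\to Z^r$ be as in 3.1(c). For $e\in X$, let $w(e)$ count the tuples of $X$ meeting $e$, including $e$. There are a matching $W\subseteq X$, a tiny $X_0\subseteq X$, and a map $\sigma:X\setminus X_0\to W$ such that $\rho(\sigma(e))=\rho(e)$ for all $e\in X\setminus X_0$, and $|\sigma^{-1}(e)|\le2w(e)$ for all $e\in W$.*

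*Proof.* Let $\kappa$ be a tiny bound on $w$. Give the tuples independent uniform priorities in $[0,1]$. Put $e$ in $W$ if it has the least priority among the tuples meeting it. Then $W$ is a matching, and $\Pr(e\in W)=1/w(e)$.

For a fibre $P$ of $\rho$, the sum $Y_P=\sum_{e\in P\cap W}w(e)$ has mean $|P|$. Each of its $|P|$ random terms is independent of all but at most $\kappa^2$ terms, and each covariance is at most $\kappa$. Chebyshev's inequality gives
$$\Pr(Y_P<|P|/2)\le4\kappa^3/|P|.$$

Let $X_0$ be the union of the fibres of size at most $8k\kappa^3$. There are fewer than $2k$ fibres, so for some choice of priorities $Y_P\ge|P|/2$ for all the other fibres. Each of those can then be mapped to $P\cap W$ as required. $\square$

*Proof of 0.2.* Take $\bar m$ from 4.1. Clause $(\gamma)$ holds because $m_0=O(\lambda)$ and $\sum_{j\ge1}m_j^*=O(\lambda^{3/2})$. Every tiny relation is definable from $Q^{\rm ord}_{\bar m}$, by naming its tuples and applying 1.1(2) to the coordinate functions.

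*Step 1: an equivalence relation on $V$.*

Apply 4.2 to each $\rho$. For $e\in W$, let $v(e)$ be an entry of $e$ with largest $\Delta$. Then $e\mapsto v(e)$ is injective, and $w(e)\le n^2\Delta(v(e))^{n-1}$. The partial function $\chi_\rho:v(e)\mapsto\rho(e)$ is definable.

Let $C$ relate two points of $V$ if each $\chi_\rho$ has equal values at them or is undefined at both. Then $C$ is definable and has a tiny number of classes. Conversely, $\chi_\rho$ is determined by $C$ and its restriction to a set of representatives. So it is definable from $C$ and $Q^{\rm ord}_{\bar m}$.

*Step 2: merging $C$ with $E_0$.*

Choose $V'\subseteq V$ containing $\lfloor|P|/3\rfloor$ points of each $C$-class $P$. Since $|V'|\le|\mathcal U|/3$, there is a set $Y\subseteq\mathcal U$ of size $|V'|$ containing at most half of each non-singleton $E_0$-class. Let $E$ be the disjoint union of $E_0{\restriction}(\mathcal U\setminus Y)$ and a copy of $C{\restriction}V'$ on $Y$. We claim that
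$$\{Q_E,Q^{\rm ord}_{\bar m}\}\equiv_{\rm int}\{Q_{E_0},Q_C,Q^{\rm ord}_{\bar m}\}.$$

Sets and injections of size $O(\lambda)$ are available on both sides, so $E$ is definable from the right side. To recover $E_0$, mark its singleton classes in $Y$, and inject the other points of $Y$ into their own $E_0$-classes outside $Y$. To recover $C$, map each class of size at least three, at most five-to-one, onto its part in $V'$. The remaining classes form a tiny relation.

This proves the claim. With 0.6 and 4.1 it gives $(\alpha)$.

*Step 3: the upper bound.*

Assume $\sum m_j^*=O(|\mathcal U|)$. By 0.6 and Step 2, it suffices to define the objects of 3.1 from $C$ and $Q^{\rm ord}_{\bar m^*}$. Those in (a) are definable by 1.4 and 1.1(1).

By 4.1 and 1.1(2), we can define any partial function into $V$ whose fibre over each $v$ has size $O(\Delta(v)^n)$. Each $X\in\mathcal X$ has $O(\sum m_j^*)$ tuples, so it can be named. Its coordinate functions satisfy this fibre bound. Hence $X$ is definable, which covers (b) and the domains in (c).

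For a function $\rho$, the map $e\mapsto v(\sigma(e))$ on names satisfies the same bound, by 4.2. We have $\rho(e)=\chi_\rho(v(\sigma(e)))$ outside $X_0$, and $\rho{\restriction}X_0$ is tiny. So $\rho$ is definable too. $\square$

*Proof of 0.3.* The lower bound follows from $(\alpha)$ and 1.1(1). By $(\gamma)$, clause $(\beta)$ applies, and each union of chains used there has $O(\mu)$ points. Such an order is the reflexive transitive closure of its successor injection. This closure is expressed by quantifying over subsets of its domain, and each such subset is a bounded union of domains of injections of size at most $\mu$. $\square$

**4.3 Remark.** 1) If the hypothesis of $(\beta)$ fails, the same proof defines $R$ once $\sum m_j^*$ new points are added to the universe to serve as names.

2) If $m_0$ stays bounded along a family of relations, the two bounds coincide and $Q_R\equiv_{\rm int}\{Q_E,Q^{1-1}_\lambda\}$. Otherwise $Q_R$ interprets arbitrarily long initial segments of arithmetic, by 1.4 for ternary relations. Thus 0.2 reduces the dichotomy of [DS] to the case of equivalence relations.

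3) By uniformity, 0.2 extends to the quantifier over any isomorphism-closed family $K$ of $n$-place relations. For each of $Q_E$, $Q^{\rm ord}_{\bar m}$ and $Q^{\rm ord}_{\bar m^*}$, take the union of its ranges over $R\in K$.

## §5 Counting

A *support* of a relation is a set such that every permutation fixing it pointwise preserves the relation. We assign sizes to quantifiers as follows:

- $Q_E$, for an equivalence relation $E$, has the least size of a support of $E$;
- $Q^{\rm ord}_{\bar p}$ has size $\min\{\sum p_j,|\mathcal U|\}$;
- $Q^{1-1}_p$ has size $\min\{2p,|\mathcal U|\}$.

If $R$ is a relation on a set of $a\ge1$ points and $Q_E\le_{\rm exp}Q_R$, then $Q_E$ has size $O(a)$. Indeed, the supports of the parameters together support $E$.

**5.1 Claim.** *For every $\ell$ there is $C_\ell$ with the following property. If $A\subseteq\mathcal U$ and $2\le|A|\le M$, then at most $M^{C_\ell M}$ relations on $A$ can be expressed by formulas of length at most $\ell$ using quantifiers of the above kinds and of size at most $M$.*

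*Proof.* Each quantifier can be specified in $M^{O(M)}$ ways. The parameters have a common support of size at most $\ell M$. After a permutation fixing $A$ pointwise, this support lies in a fixed set $A'\supseteq A$ of size at most $(\ell+1)M$. The permutation does not change the relation expressed on $A$.

Each parameter is now determined by its restriction to $A'$ and at most two further points. It is an equivalence relation, a union of chains, an injection or a point. So there are $M^{O_\ell(M)}$ choices. $\square$

We may assume that $C_\ell$ increases to infinity.

*Proof of 0.4.* 1) Let $|A|=a\to\infty$, and let $\mathcal U\supseteq A$ be any finite set. For almost all $R\subseteq A^n$, the points $x$ in one half of $A$ define distinct subsets of the other half by $R(x,y,\dots,y)$. For these $R$ we have $\lambda=\Theta(a)$.

For each $\ell$, choose $\gamma_\ell>0$ so that $M_\ell=\lfloor\gamma_\ell a^n/\log a\rfloor$ satisfies $M_\ell^{C_\ell M_\ell}\le2^{a^n/2}$. Apply 5.1 to all $\ell\le a$ with $M_\ell\ge a$. This excludes at most $a2^{a^n/2}$ of the $2^{a^n}$ relations. Choose $R$ that is not excluded and has $\lambda=\Theta(a)$.

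Any uniform upper bound for this family, by quantifiers of the above kinds, must contain one of size $\Omega(\lambda^n/\log\lambda)$. This cannot be a $Q_E$ that is expressible by $Q_R$, since such a quantifier has size $O(\lambda)$. The chains with $j\ge1$ contribute only $O(\lambda^{3/2})$. The assertions about $m_0^*$ and $\mu$ follow.

If $|\mathcal U|=o(\lambda^n/\log\lambda)$, no quantifier of the required size exists. So the hypothesis of $(\beta)$ cannot be omitted.

2) Suppose that 0.2 held with $m_0^*=f(m_0)$ and $m_j^*=g(m_j)$ for $j\ge1$, where $g(m)=m^{1+o(1)}$. It suffices to find binary counterexamples, since we can repeat a coordinate.

Let $d\to\infty$, and choose $a\ge2^d$ with $a\ge f(m)$ for all $m\le2^d$. Fix two disjoint sets of size $a$ in a universe as large as desired. The number of unions of $d$ bijections between them is at least
$$(a!)^d/d^{\,da}=a^{\Omega(da)}.$$
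Apply 5.1 with $M=a\lceil\sqrt d\rceil$ and the largest $\ell$ such that $C_\ell\le d^{1/4}$. This excludes only $a^{O(d^{3/4}a)}$ relations. Choose a union $R$ that is not excluded. It has degree at most $d$, and $\lambda\le2a+1$.

We use Gaifman's locality theorem [G] in the following standard form. For each first-order $\varphi(x,y)$ there are $r,t$ such that the points of any structure can be divided into $t$ classes, with the truth of $\varphi(x,y)$ depending only on the classes of $x$ and $y$ whenever their distance exceeds $r$.

In a structure made of boundedly many copies of $R$, balls of radius $r$ have $d^{O(1)}$ points. Two points of a definable chain cannot be far apart and in the same class, by antisymmetry. So $(\alpha)$ forces $m_0\le d^{O(1)}$. For large $d$ we get
$$f(m_0)+\sum_{j\ge1}g(m_j)\le a+d^{o(1)}\sum_j m_j\le M.$$
Also $Q_E$ has size $O(a)\le M$. Since $\ell\to\infty$, clause $(\beta)$ contradicts the choice of $R$. $\square$

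**5.2 Discussion.** By the proof of 0.4(1), the squeeze cannot in general be closed to a bi-interpretation with an equivalence relation quantifier. The pair $(E,\bar m)$ constructed here depends on choices. We have not determined whether there is always a greatest equivalence relation quantifier interpretable in $Q_R$.
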